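\documentclass[aps,prl,twocolumn,nofootinbib,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Cosmic-string calorimetry with long-lived loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $220$\,PeV neutrino KM3-230213A has been read as a measurement of a cosmic-string network, $G\mu\epsilon_p=(2.8\text{--}4.3)\times10^{-11}$. That reading assumes that loops release their energy at birth. We derive the calorimeter for arbitrary lifetimes. Loops stored since the radiation era make the flux scale as $\sqrt{G\mu}$, and the sharp maximum over all emission laws lowers the smallest admissible tension by four orders of magnitude. For emission at cusps, at kinks or with fixed branching, we prove that the power near recombination bounds the power today. For hadronic cascades, Planck then requires $G\mu\epsilon_p\lesssim1.4\times10^{-12}$ for any scaling loop distribution, which excludes the proposed value. The flux allowed to radiation-era loops lies $5$--$130$ times below the gamma-ray cascade limit, at every tension. With the simulated loop abundance, a fixed branching obeys $\epsilon_p^2(1-\epsilon_p)G\mu\lesssim4\times10^{-20}$, and ordinary cusp annihilation is excluded over about a decade below $G\mu=10^{-17}$.
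\end{abstract}

\maketitle

\section*{Introduction}

The neutrino KM3-230213A arrived with an energy near $220$~PeV and has no established counterpart \cite{KM3NeT}. One event in the KM3NeT exposure corresponds to a flux $E^2\Phi_\nu=5.8\times10^{-8}$. A joint fit with the null results of IceCube and Auger gives $7.5\times10^{-10}$ \cite{joint}. All fluxes are per flavor, in GeV\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$.

Suggested origins include cosmogenic production \cite{cosmogenic}, decaying dark matter \cite{Kohri} and evaporating black holes \cite{Klipfel}. Lu \cite{Lu} has proposed a scaling network of strings of tension $\mu$, which sends a fraction $\epsilon_p$ of its power into particles. Energy conservation is argued there to give $G\mu\epsilon_p=(2.8\text{--}4.3)\times10^{-11}$ for any loop distribution. The same work finds $\epsilon_p\gtrsim0.35$ from pulsar timing and $G\mu\lesssim7\times10^{-11}$ from the dark ages.

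In this paper we follow the energy from the time it leaves the long strings to the time it is radiated. Energy held in a slow loop does not redshift, so the delay changes the flux. We obtain the calorimeter for any emission law, with that of Ref.~\cite{Lu} as its zero-lifetime limit, and we find its maximum over all laws. We then prove inequalities between the power radiated at two epochs. They let the cosmic microwave background (CMB) bound the neutrino flux without knowledge of the tension, the coupling or the loop distribution.

Several of the ingredients are established. Injection at the scaling rate goes back to Ref.~\cite{BHS}. For prompt release it is limited by the gamma-ray cascade \cite{BS,BK} and by nucleosynthesis \cite{MH,HK}, and Benabou \emph{et al.} have fitted it to CMB data for axion strings \cite{Benabou}. The dominance of radiation-era loops at low tension is known \cite{BOS}, and their particle flux has been computed for specific laws \cite{MB,BSV,LS,CHK,LV,ASV}. Ionization of the gas has been used to limit the electromagnetic bursts of superconducting loops \cite{TSV,MN}, and proposed as a probe of ordinary cusps \cite{LB}. What we add are bounds that hold for whole classes of laws, and the limits that follow from them.

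\section*{Energy budget of a network with loops}

Long strings feed loops with a power density $Q=q\mu/t^3$. The comoving energy supplied per e-fold of time is
\begin{equation}
w(t)=t\,a^3Q ,
\label{eq:w}
\end{equation}
with $a=1$ today. We take $q$ to fall monotonically from $q_r=6.6$ in the radiation era \cite{BOS} to $q_m=2.6$ in the matter era. The second value is that of Ref.~\cite{Lu}, whose form $Q=8.7\mu H^3$ we adopt after the time $t_2$ at which $z=30$. Then $w\propto t^{-1/2}$ in the radiation era, and $w$ decreases to a plateau $w_m=15\,G\mu\rho_c$. After $t_2$ it equals $k(t)w_m$, where $k$ rises from $1$ to $4.6$. We set $k=1$ earlier.

A loop is born at time $t_b$ with length $\ell_b=xt_b$. The distribution of the supplied energy over $x$ is arbitrary, and scaling makes it independent of time. We neglect the center-of-mass motion of loops. Each shrinks according to
\begin{equation}
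\dot\ell=-v,\qquad v=\gamma+p,\qquad \epsilon=\frac{p}{v}.
\label{eq:law}
\end{equation}
Here $\gamma=\Gamma G\mu$, with $\Gamma=50$, is the gravitational loss, $\mu p\ge0$ is the power in particles, and $\epsilon$ is the instantaneous branching. The particles are taken to decay at once.

Divide the energy of a loop into slices labeled by $u=\ell/\ell_b$. The slice $u$ is radiated at a time $\theta(t_b,x,u)$. Let $\langle\cdots\rangle$ denote the uniform average over $0<u<1$ and the energy-weighted average over $x$. The efficiency of the loops born at $t_b$ is $\epsilon_p=\langle\epsilon\rangle$. Relativistic particles redshift by $a(\theta)$, so those emitted at $z\le30$ have the present density
\begin{equation}
\rho_c\Omega_p=\int d\ln t_b\;w(t_b)\,
\big\langle\epsilon\,a(\theta)\,\mathbf 1_{t_2\le\theta\le t_0}\big\rangle .
\label{eq:master}
\end{equation}

We keep the redshift range and the hadronic cascade of Ref.~\cite{Lu}. A fraction $f_\nu=0.1$ of the energy goes to each neutrino flavor, spread evenly over $\Delta\ln E=32$, and a fraction $f_{\rm em}=1/2$ is electromagnetic. The extragalactic flux is
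\begin{equation}
E^2\Phi_\nu=\frac{c\rho_c}{4\pi}\,\frac{f_\nu}{\Delta\ln E}\,\Omega_p=36\,\Omega_p .
\label{eq:flux}
\end{equation}

For $\theta=t_b$ and constant $\epsilon_p$, Eq.~\eqref{eq:master} gives $\Omega_p=34\,G\mu\epsilon_p$, which is the calorimeter of Ref.~\cite{Lu}. With a finite lifetime, $a(\theta)$ depends on $x$ and the loop distribution no longer cancels.

\section*{The tension the event requires}

We call a loop a relic if it was born before matter--radiation equality. Deep in the radiation era $a^2=2H_0\sqrt{\Omega_r}\,t$, and the comoving number of relics per unit birth length is $\cN\ell_b^{-5/2}$, with
\begin{equation}
\cN=A\,(2H_0\sqrt{\Omega_r})^{3/2},\qquad A=q_r\langle x^{1/2}\rangle .
\label{eq:relic}
\end{equation}
The distribution enters through this one moment. Simulations give $A=0.18$, dominated by $x\simeq0.1$ \cite{BOS}.

For a fixed branching $\epsilon=\epsilon_p$ the relics supply (Appendix)
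\begin{equation}
\Omega_p^{\rm rel}=1.13\times10^{-3}\,\frac{A}{0.18}\,
\epsilon_p\sqrt{(1-\epsilon_p)G\mu},
\label{eq:fixed}
\end{equation}
provided $G\mu/(1-\epsilon_p)\ll7\times10^{-9}$. At $G\mu=1.2\times10^{-10}$ and $\epsilon_p=0.35$, where Ref.~\cite{Lu} places its floor, this is already $2.4$ times the prompt result. The ratio grows as $(G\mu)^{-1/2}$ at lower tension. Where relics dominate, a flux measures
\begin{equation}
\epsilon_p^2(1-\epsilon_p)\,G\mu=2.0\times10^{-12}
\left(\frac{E^2\Phi_\nu}{5.8\times10^{-8}}\right)^{2}.
\label{eq:reading}
\end{equation}
The joint flux is reached at tensions as low as $2\times10^{-15}$, whereas prompt release needs $G\mu\epsilon_p=6\times10^{-13}$.

Gravitational radiation limits what storage can gain. Allow $p$ to be any non-negative function of length and time. To leading order at small $G\mu$,
\begin{equation}
\Omega_p\le1.33\times10^{-3}\,\frac{A}{0.18}\,\sqrt{G\mu}
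\label{eq:ceiling}
\end{equation}
(Appendix). The coefficient is sharp. It is approached when each loop emits no particles until it has shrunk to $\ell=\gamma/H$, or until today, and then releases all it has left. A fixed branching of $2/3$ attains a third of the maximum.

Equation~\eqref{eq:ceiling} sets the smallest tension that can supply a given flux. With $f_\nu\le1$ and $\Delta\ln E\ge1$, Ref.~\cite{Lu} finds $G\mu>1.3\times10^{-13}$ for any channel. With the same inputs and $A=0.18$, the threshold is in fact $1.4\times10^{-17}$. It scales as $A^{-2}$, and is at least $10^{-19}$ for any distribution with $x\le0.1$.

\section*{The efficiency the dark ages allow}

We call an emission law \emph{intrinsic with index} $n$ if $p$ depends only on $\ell$ and
\begin{equation}
0\le-\frac{d\ln p}{d\ln\ell}\le n .
\label{eq:class}
\end{equation}
A fixed branching has $n=0$, cusp emission has $n=1/2$ \cite{BO,BSV}, and kink collisions have $n=1$ \cite{Matsunami}. Any sum of these, with any couplings, has $n\le1$.

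Let $\cE(t)$ be the comoving energy radiated into particles per e-fold of time, and $\cE_{\rm rel}$ the part due to relics. For every intrinsic law and every distribution in $x$, and for $t'\le t_2\le t$,
\begin{align}
w(t')\,\epsilon_p(t)&\le(1+n)\,\cE(t'),\label{eq:ineqA}\\
\cE(t)&\le(1+n)\,k(t)\,\cE(t'),\label{eq:ineqB}\\
\cE_{\rm rel}(t)&\le1.45\,(1+n)\,(t'/t)^{\sigma}\,\cE(t'),\label{eq:ineqC}
\end{align}
where $\sigma=1/(2+2n)$ and $\epsilon_p(t)$ refers to loops born at $t$. The proof is in the Appendix. A network that is bright today must therefore have been bright throughout the dark ages.

Planck limits dark-matter annihilation to $p_{\rm ann}<3.2\times10^{-28}$~cm$^3$\,s$^{-1}$\,GeV$^{-1}$ at $95\%$ confidence \cite{Planck}. High-energy photons and electrons enter that limit with an efficiency $f_{\rm eff}\simeq0.4$ \cite{Slatyer}. The history that saturates it is
\begin{equation}
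\cE_{\rm ann}(t)=\frac{p_{\rm ann}\,\rho_{\rm dm}^2}{f_{\rm eff}f_{\rm em}}\,\frac{t}{a^3}.
\label{eq:ann}
\end{equation}
Its signal comes from energy injected between $t_1$, where $1+z=3000$, and $t_2$. A source that injects more at every moment of that interval ionizes more and is excluded as well. An allowed network must satisfy
\begin{equation}
\cE(t')\le\cE_{\rm ann}(t')\quad\text{for some }t'\in[t_1,t_2].
\label{eq:planck}
\end{equation}
This condition is our only use of CMB data. It is conservative, and we have not performed a likelihood analysis. The normalization is $\cE_1\equiv\cE_{\rm ann}(t_1)=2.9\times10^{-11}\rho_c$.

Equations~\eqref{eq:ineqA}, \eqref{eq:ineqB} and \eqref{eq:planck} give
\begin{align}
G\mu\,\epsilon_p&\le7.1\times10^{-13}\,(1+n),\label{eq:gmu}\\
E^2\Phi_\nu&\le2.4\times10^{-9}\,(1+n).\label{eq:all}
\end{align}
For $n\le1$ the first limit is $50$--$100$ times tighter than the dark-age bound of Ref.~\cite{Lu}, and $20$--$60$ times below the value inferred there. At $G\mu=1.2\times10^{-10}$ it requires $\epsilon_p\le0.012$, in place of $\epsilon_p\gtrsim0.35$. For prompt release Eq.~\eqref{eq:gmu} is of the same order as known limits \cite{HK,Benabou}. Its new content is that it survives any delay an intrinsic law can produce.

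For relics the gain over known limits is large. Equations~\eqref{eq:ineqC} and \eqref{eq:planck} give
\begin{equation}
\Omega_p^{\rm rel}\le1.45\,(1+n)\,\frac{\cE_1}{\rho_c}\,(H_0t_1)^\sigma I_\sigma ,
\label{eq:relmax}
\end{equation}
with $I_\sigma=\int_{t_2}^{t_0}a\,(H_0t)^{-\sigma}d\ln t$. The right-hand side contains no tension, coupling or loop abundance. Table~\ref{tab:rel} compares it with the cascade limit, the usual ceiling on neutrinos from topological defects. It is lower by factors of $5$ to $130$, and every entry lies below the central value of the joint flux.

\begin{table}[t]
\caption{Largest density and flux that relic loops can supply, from Eq.~\eqref{eq:relmax}. The gain is the ratio of the cascade limit, $\Omega_p\le3.4\times10^{-11}$ \cite{BK,HK}, to our limit. It is independent of $f_\nu$, $f_{\rm em}$ and $\Delta\ln E$.}
\label{tab:rel}
\footnotesize
\begin{ruledtabular}
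\begin{tabular}{lccccc}
Law & $n$ & $I_\sigma$ & $\Omega_p^{\rm rel}$ & $E^2\Phi_\nu$ & Gain\\
\hline
Fixed & $0$ & $3.02$ & $2.7\times10^{-13}$ & $9.6\times10^{-12}$ & $130$\\
Cusps & $1/2$ & $2.17$ & $2.2\times10^{-12}$ & $8.1\times10^{-11}$ & $15$\\
Kinks & $1$ & $1.88$ & $7.2\times10^{-12}$ & $2.6\times10^{-10}$ & $5$\\
\end{tabular}
\end{ruledtabular}
\end{table}

A rare burst does not evade these bounds. The CMB averages over many Hubble volumes and so limits the mean power. The probability of recording at least one event cannot exceed the mean count, however the emission is clustered in time. For KM3NeT and $n\le1$ that probability is at most about $8\%$ from Eq.~\eqref{eq:all}, and $0.5\%$ for relics.

With the simulated abundance, Eq.~\eqref{eq:planck} also limits the combination that appears in Eq.~\eqref{eq:reading},
\begin{equation}
\epsilon_p^2(1-\epsilon_p)\,G\mu\le4\times10^{-20},
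\label{eq:fixedlimit}
\end{equation}
for fixed branching and $G\mu/(1-\epsilon_p)\ll10^{-6}$. The nucleosynthesis and gamma-ray limits of Ref.~\cite{HK}, applied to the same loops, give $5\times10^{-19}$ and $10^{-15}$ (Appendix). At $G\mu=1.2\times10^{-10}$ the branching must be below $2\times10^{-5}$.

\section*{The ordinary cusp}

Even without a current, the two branches of a cusp overlap and annihilate. The loss rate is \cite{BO,ASV}
\begin{equation}
p=\gamma\sqrt{\ell_c/\ell},\qquad \ell_c=\frac{\beta}{\gamma^2\sqrt\mu},
\label{eq:cusp}
\end{equation}
with $\beta$ of order unity. Auclair, Steer and Vachaspati found that diffuse gamma rays leave the tension unconstrained for this law \cite{ASV}.

The CMB does constrain it. If the products form hadronic cascades, then at every time between $t_1$ and $t_2$ (Appendix)
\begin{equation}
\frac{\cE}{\cE_{\rm ann}}\ge
\frac{4.9\,\beta^{1/7}g^{-5/4}}{\left(1+0.80\,g^{-7/6}\right)^2},
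\quad g=\frac{G\mu\,\beta^{-2/7}}{4.6\times10^{-18}} .
\label{eq:ratio}
\end{equation}
For $\beta=1$ the right-hand side is $1.06$ at both ends of the range
\begin{equation}
1.1\times10^{-18}\le G\mu\le1.0\times10^{-17}.
\label{eq:window}
\end{equation}
Its logarithm is concave in $\ln g$, so it exceeds unity in between, and the range is excluded. This corresponds to $\sqrt\mu=(1.3\text{--}3.9)\times10^{10}$~GeV, seven orders of magnitude in tension below the reach of pulsar timing.

The margin is modest, since the lower bound peaks at $1.6$. It is insensitive to $\beta$ but linear in $f_{\rm em}$ and $A$, and the exclusion derived here closes for $f_{\rm em}\lesssim0.3$.

\section*{Other channels}

Bulk ejection of a fixed fraction of the loop energy per oscillation, the gravitationally radiating channel favored in Ref.~\cite{Lu}, has $n=0$. Equation~\eqref{eq:gmu} excludes its proposed normalization by a factor of at least forty. Moduli emitted from cusps \cite{BSV} or kinks \cite{LS} fall under Table~\ref{tab:rel} wherever their power follows the usual $\ell^{-1/2}$ or $\ell^0$ form and they decay promptly.

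A current induced by an ambient magnetic field is not intrinsic, because its power grows with $\ell$ and depends on when the field appears \cite{BOSV}. Our CMB limits do not cover it, although Eqs.~\eqref{eq:master} and \eqref{eq:ceiling} and the cascade limit do. The prompt formula does not describe it either. At the benchmark of Ref.~\cite{Lu}, $G\mu=4.3\times10^{-11}$ and $p/\gamma=3\times10^5$, a loop of length $0.1t$ sheds only $pt/\ell\simeq0.6\%$ of its energy in a time $t$.

Laws with a sharp threshold in length also fall outside Eq.~\eqref{eq:class}. For a channel that yields mostly neutrinos, $\cE_1$ and the cascade limit both weaken as $1/f_{\rm em}$.

\section*{Conclusions}

The neutrino flux of a string network depends on when its energy is radiated as well as on how much is supplied. Equation~\eqref{eq:master} includes both, and Eq.~\eqref{eq:ceiling} is the most it can yield at a given small tension. For cusps, kinks and fixed branching, the storage that brightens a network today brightens it more at recombination. Planck then excludes the calorimetric value proposed for KM3-230213A, and limits relic loops more tightly than gamma rays do.

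Strings are not excluded as the origin of the event. Short-lived loops with $G\mu\epsilon_p\simeq6\times10^{-13}$ give the joint flux and lie just below Eq.~\eqref{eq:gmu}. Since Eq.~\eqref{eq:planck} discards part of the CMB signal, a dedicated fit could test that value and widen the range in Eq.~\eqref{eq:window}.

\section*{Appendix}

\subsection*{Inputs and integrals}

We use $H_0=2.19\times10^{-18}$~s$^{-1}$, $\Omega_m=0.31$, $\Omega_r=9.1\times10^{-5}$, $\rho_c=4.83\times10^{-6}$~GeV\,cm$^{-3}$ and $\rho_{\rm dm}=1.26\times10^{-6}$~GeV\,cm$^{-3}$. Our $\rho_c$ is $9\%$ below that of Ref.~\cite{Lu}. Including the velocity of long strings would lower $q_m$ by a factor $1-2\langle v_\infty^2\rangle\simeq0.3$. That raises the prompt reading and Eq.~\eqref{eq:gmu} by the same factor, and leaves the flux limits and the relic results unchanged.

Before $t_2$, with $y=a/a_{\rm eq}$ and $a_{\rm eq}=\Omega_r/\Omega_m$,
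\begin{equation}
t=t_m\,a_{\rm eq}^{3/2}\left[(y-2)\sqrt{1+y}+2\right],
\label{eq:time}
\end{equation}
where $t_m=2/(3H_0\sqrt{\Omega_m})=5.46\times10^{17}$~s. Hence $t_{\rm eq}=1.6\times10^{12}$~s and $t_1=0.609\,t_ma_1^{3/2}=2.02\times10^{12}$~s. In this range $1/2\le Ht\le2/3$ and $t\le t_ma^{3/2}$. The ratio $a^3/t^{3/2}$ increases with time, and its total growth before equality is $[\tfrac43(2-\sqrt2)]^{-3/2}=1.45$. The plateau is $w_m=q_m\mu/t_m^2$.

After $t_2$, let $\tau=H_0t$ and $\chi=\tfrac32\sqrt{\Omega_\Lambda}\,\tau$. Then $a=0.887\,\tau^{2/3}(1+\chi^2/9+\cdots)$, and with $b=2/3-\sigma$,
\begin{equation}
I_\sigma=0.887\left[\tau^{b}\left(\frac1b+\frac{\chi^2}{9(b+2)}\right)\right]_{\tau=0.00694}^{\tau=0.955}.
\end{equation}
The omitted terms are below $0.1\%$. We also need $\int_{t_2}^{t_0}ak\,d\ln t=\tfrac32(30/31+\Omega_\Lambda/4\Omega_m)=2.29$.

The relic results share the constant $C$, defined by
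\begin{equation}
\begin{split}
\frac{\mu\cN}{\sqrt{\gamma t}}&=C\rho_c\sqrt{\frac{G\mu}{H_0t}},\\
C&=\frac{8\pi}{3}\,\frac{2^{3/2}A\,\Omega_r^{3/4}}{\sqrt\Gamma}
=5.62\times10^{-4}\,\frac{A}{0.18}.
\end{split}
\label{eq:C}
\end{equation}
The loops behind Eqs.~\eqref{eq:fixedlimit} and \eqref{eq:window} can be born at temperatures up to about $30$~MeV. The later change in the number of relativistic species lowers their abundance by up to $15\%$. In those two limits we therefore use $A=0.15$, or $C=4.68\times10^{-4}$.

\subsection*{Derivation of Eqs.~\eqref{eq:ineqA}--\eqref{eq:ineqC}}

For a law that depends only on length, Eq.~\eqref{eq:law} gives
\begin{equation}
\theta=t_b\left[1+x\int_u^1\frac{du'}{v(u'xt_b)}\right].
\label{eq:theta}
\end{equation}
The logarithmic slope of $1/v$ is $-\epsilon\,d\ln p/d\ln\ell$, which lies in $[0,n]$ by Eq.~\eqref{eq:class}. The bracket is thus a sum of positive terms whose slopes in $\ln t_b$ lie in $[0,n]$, and its own slope lies there too. Hence
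\begin{equation}
1\le D\equiv\frac{\partial\ln\theta}{\partial\ln t_b}\le1+n .
\label{eq:D}
\end{equation}
For each $(x,u)$ there is then a unique birth time $t_b\le t$ with $\theta=t$. Changing variables from $\ln t_b$ to $\ln t$,
\begin{equation}
\cE(t)=\left\langle\frac{w(t_b)\,\epsilon(uxt_b)}{D}\right\rangle ,
\label{eq:E}
\end{equation}
and Eq.~\eqref{eq:master} reads $\rho_c\Omega_p=\int_{t_2}^{t_0}a\,\cE\,d\ln t$.

Fix $(x,u)$, and let $t_b'$ and $t_b$ be the birth times that correspond to $t'\le t_2\le t$. Integrating Eq.~\eqref{eq:D} gives
\begin{equation}
t_b'/t_b\le(t'/t)^{1/(1+n)}\le1 .
\label{eq:order}
\end{equation}
The branching $\epsilon=p/(\gamma+p)$ does not increase with $\ell$. We now compare the integrands of Eq.~\eqref{eq:E} slice by slice.

First, $t_b'\le t'\le t$ gives $w(t_b')\ge w(t')$ and $\epsilon(uxt_b')\ge\epsilon(uxt)$. With $D\le1+n$, averaging yields Eq.~\eqref{eq:ineqA}.

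Second, $w/k$ does not increase and $k\ge1$ does not decrease, so $w(t_b)\le k(t)w(t_b')$. Also $\epsilon(uxt_b)\le\epsilon(uxt_b')$, and the two values of $D$ differ by at most a factor $1+n$. This yields Eq.~\eqref{eq:ineqB}.

Third, a slice contributes to $\cE_{\rm rel}(t)$ only if $t_b\le t_{\rm eq}$. Since $w\,t^{1/2}=q\mu a^3/t^{3/2}$ and $q$ does not increase, $w(t_b)\le1.45\,(t_b'/t_b)^{1/2}w(t_b')$. Equation~\eqref{eq:order} bounds the square root by $(t'/t)^\sigma$. Treating $\epsilon$ and $D$ as before, and adding the remaining slices on the right, yields Eq.~\eqref{eq:ineqC}.

A bound on the slope is necessary. Take $w$ constant, a single $x\gg\gamma$, and loops that emit no particles until they reach a length $\ell_0$, where they release everything. Then $\cE\simeq w\,\ell_0\gamma t/(\ell_0+\gamma t)^2$ for $t>\ell_0/x$. This grows linearly until $t\sim\ell_0/\gamma$, so no inequality like Eq.~\eqref{eq:ineqB} holds with a universal constant.

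\subsection*{Derivation of Eqs.~\eqref{eq:fixed} and \eqref{eq:ceiling}}

For fixed branching, $v=\gamma/(1-\epsilon_p)$, $D=1$ and $t_b=t/[1+x(1-u)/v]$. For $x\gg v$ and $vt\ll xt_{\rm eq}$ the slices are born deep in the radiation era. Equation~\eqref{eq:E}, with $\int_0^1\sqrt{1-u}\,du=2/3$, gives
\begin{equation}
\cE_{\rm rel}=\frac23\,\frac{\epsilon_p\mu\cN}{\sqrt{vt}}
=\frac23\,C\rho_c\,\epsilon_p\sqrt{\frac{(1-\epsilon_p)G\mu}{H_0t}} .
\label{eq:Efixed}
\end{equation}
Integration gives Eq.~\eqref{eq:fixed}, whose coefficient is $\tfrac23CI_{1/2}$.

Now let $p(\ell,t)\ge0$ be arbitrary. Let $T$ be the earlier of $t_0$ and the death of a given loop. By then gravitational waves have removed a length $\gamma(T-t_b)$. The particles carry at most $\mu\gamma(s-T)$, where $s=t_b+\ell_b/\gamma$, and all of them were emitted at $a\le a(T)$. A relic therefore contributes at most $\mu\gamma Y(s)$ to the present energy, with
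\begin{equation}
Y(s)=\max_{t_2\le T\le t_0}a(T)\,(s-T)
\end{equation}
for $s>t_2$ and $Y=0$ otherwise. A sudden release at the maximizing time attains this value.

The derivative $H-1/(s-T)$ of $\ln[a(s-T)]$ decreases with $T$. The maximum is therefore at $s=T+1/H$, that is at $\ell=\gamma/H$, or at the nearer end of the interval. If $a_*(s)$ is the scale factor there, $Y'=a_*$. For $x\gg\gamma$ we have $s\simeq\ell_b/\gamma$, and summing over loops gives
\begin{equation}
\rho_c\Omega_p\le\frac{\mu\cN}{\sqrt\gamma}\int_{t_2}^\infty\frac{Y\,ds}{s^{5/2}}
=\frac43\,CJ\rho_c\sqrt{G\mu}.
\end{equation}
Two integrations by parts give
\begin{equation}
J=\frac{a_2}{\sqrt{H_0t_2}}+\int_{a_2}^1\frac{da}{\sqrt{H_0(t+1/H)}}=1.77 .
\end{equation}
The two terms are $0.39$ and $1.38$, the second by Simpson's rule in $a^{1/4}$. This is Eq.~\eqref{eq:ceiling}. Loops born after equality add no more than their total energy, $\int w\,d\ln t<1.5\times10^3G\mu\rho_c$. That term and the corrections to Eq.~\eqref{eq:relic} near equality are linear in $G\mu$, up to a logarithm, and are negligible at the thresholds quoted.

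\subsection*{The Planck condition}

Equation~\eqref{eq:planck} rests on three properties of energy deposition. The first is that electromagnetic cascades forget the primary energy, so strings and heavy dark matter deposit a given injection in the same way. The plateau $f_{\rm eff}\simeq0.4$ has been computed up to $10$~TeV and is expected to persist above \cite{Slatyer}. Cascade photons travel a sizable fraction of a Hubble length after recombination, so we treat the deposition as homogeneous.

The second is that more injection at every time gives a larger signal. Because we compare two injection histories, delayed deposition and the growing transparency of the gas affect both alike.

The third is that injection outside $[t_1,t_2]$ contributes negligibly to the annihilation limit. The signal is dominated by deposition near $z\simeq600$ \cite{Slatyer}. At $t_1$, pair production on the gas, with a cross section of about $2\times10^{-26}$~cm$^2$, is ten times faster than the expansion. Only a small fraction of the energy injected earlier survives to recombination \cite{AK}. The much weaker dark-age bound of Ref.~\cite{Lu} refers to $z\simeq90$, where the gas is nearly transparent.

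Let $t'$ be the time supplied by Eq.~\eqref{eq:planck}. Since $Ht\ge1/2$,
\begin{equation}
\cE(t')\le\cE_{\rm ann}(t')\le\cE_1\,(t_1/t')^{1/2}.
\label{eq:half}
\end{equation}
In Eq.~\eqref{eq:ineqA} use $w\ge q_m\mu a^3/t^2$. Its ratio to $\cE_{\rm ann}$ scales as $a^6/t^3$ and is smallest at $t_1$. Hence $w_m\epsilon_p\le0.609^2(1+n)\cE_1$, which is Eq.~\eqref{eq:gmu}.

Equation~\eqref{eq:ineqB} gives $\rho_c\Omega_p\le2.29(1+n)\cE_1$, which is Eq.~\eqref{eq:all}. As $\sigma\le1/2$, Eq.~\eqref{eq:half} implies $t'^{\sigma}\cE(t')\le t_1^\sigma\cE_1$, and Eq.~\eqref{eq:ineqC} integrates to Eq.~\eqref{eq:relmax}.

Finally, $t'$ cancels between Eqs.~\eqref{eq:Efixed} and \eqref{eq:half}. This leaves $0.148\,\epsilon_p\sqrt{(1-\epsilon_p)G\mu}\le2.9\times10^{-11}$, which is Eq.~\eqref{eq:fixedlimit}. Its range of validity is $vt_2\ll0.1\,t_{\rm eq}$.

\subsection*{Derivation of Eq.~\eqref{eq:ratio}}

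At these tensions birth times are negligible compared with $t_1$. Let $\ell_*(t)$ be the birth length of the loop that dies at $t$. Equation~\eqref{eq:cusp} gives
\begin{equation}
\frac{d\ell^{3/2}}{dt}=-\frac32\gamma\left(\sqrt\ell+\sqrt{\ell_c}\right).
\end{equation}
Longer loops lose $\ell^{3/2}$ faster, so every survivor has $\ell^{3/2}\le\ell_b^{3/2}-\ell_*^{3/2}$. Summing $\mu p$ over the survivors,
\begin{equation}
\begin{split}
\cE&\ge\mu\cN\gamma t\sqrt{\ell_c}\int_{\ell_*}^\infty
\frac{\ell_b^{-5/2}\,d\ell_b}{(\ell_b^{3/2}-\ell_*^{3/2})^{1/3}}\\
&=c_0\,\mu\cN\gamma t\sqrt{\ell_c}\,/\ell_*^2 ,
\end{split}
\end{equation}
with $c_0=\tfrac23B(\tfrac43,\tfrac23)=4\pi/(9\sqrt3)=0.806$.

The length $\ell_*$ obeys $\dot\ell_*=v(\ell_*)$ and vanishes at $t=0$. Write $t_c=\ell_c/\gamma$. The function $L=\gamma[t+(3t/2)^{2/3}t_c^{1/3}]$ satisfies $\dot L\ge v(L)$, so $\ell_*\le L$. Now $t\le t_ma^{3/2}$, and $t^{2/3}a^{-3/2}$ decreases with time. For $t_1\le t\le t_2$ it follows that
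\begin{equation}
\ell_*\le\gamma t_ma^{3/2}\left[1+0.80\,(t_c/t_1)^{1/3}\right],
\end{equation}
where $0.80=0.609\,(3/2)^{2/3}$. On dividing by $\cE_{\rm ann}=\cE_1(t/t_1)(a_1/a)^3$, all dependence on time cancels:
\begin{equation}
\frac{\cE}{\cE_{\rm ann}}\ge
\frac{0.609^2c_0C\rho_c}{\cE_1}\,
\frac{\sqrt{G\mu/(H_0t_1)}\;(t_c/t_1)^{1/2}}{[1+0.80\,(t_c/t_1)^{1/3}]^2}.
\end{equation}
With $t_{\rm Pl}=5.39\times10^{-44}$~s, we have $t_c=\beta t_{\rm Pl}\Gamma^{-3}(G\mu)^{-7/2}$. Thus $t_c/t_1=g^{-7/2}$, and Eq.~\eqref{eq:ratio} follows.

\subsection*{The gamma-ray and nucleosynthesis limits}

Reference~\cite{HK} adopts a cascade energy density below $8.3\times10^{-8}$~eV\,cm$^{-3}$ \cite{BK}. We apply it to all emission at $z\le30$. With $f_{\rm em}=1/2$ it gives $\Omega_p\le3.4\times10^{-11}$, or $E^2\Phi_\nu\le1.2\times10^{-9}$. For prompt release this is $G\mu\epsilon_p\le1.0\times10^{-12}$. With Eq.~\eqref{eq:fixed} it is $\epsilon_p^2(1-\epsilon_p)G\mu\lesssim10^{-15}$.

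The same work considers a radiation-era power density $2.8\,\beta_{\rm SM}^2\mu/t^3$ in Standard Model particles, and finds $G\mu\beta_{\rm SM}^2\lesssim3.6\times10^{-12}$ from deuterium. Equation~\eqref{eq:Efixed} corresponds to a power density $\tfrac23A\epsilon_pv^{-1/2}\mu/t^3$. Equating the two at $A=0.15$ gives $\epsilon_p^2(1-\epsilon_p)G\mu\lesssim5\times10^{-19}$, thirteen times weaker than Eq.~\eqref{eq:fixedlimit}.

\end{document}
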